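\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pt}{\mathbb P^2}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\XX}{\mathcal X}
\newcommand{\MM}{\mathfrak M}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[Supersingular $K3$ surfaces and Cremona equivalence]{Supersingular $K3$ surfaces in characteristic $2$\\ and the Cremona equivalence of $21$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two purely inseparable sextic double planes in characteristic $2$ with $21$ nodes have isomorphic $K3$ resolutions if and only if their sets of $21$ points are Cremona equivalent. This holds for every Artin invariant. For Artin invariant $2$, we prove that Shimada's list of isomorphism correspondences is complete, and we express the modulus of Rudakov and Shafarevich through his moduli.
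\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $2$. A $K3$ surface $X$ over $k$ is \emph{supersingular} when $\NS(X)$ has rank $22$. The discriminant of $\NS(X)$ is then $-2^{2\sigma}$, where $\sigma\in\{1,\dots,10\}$ is the \emph{Artin invariant}.

For a ternary sextic form $G$, let $Y_G\to\Pt$ be the cover $W^2=G$. If $Y_G$ has only rational double points, its minimal resolution $X_G$ is a supersingular $K3$ surface.

\begin{definition}
A class $h\in\NS(X)$ is an \emph{inseparable double plane} if it is the pull-back of a line under an isomorphism $X\cong X_G$ for some such $G$. We denote by $F_h\subset k(X)$ the function field of the plane.
\end{definition}

Let $\UU$ be the set of $G$ for which the singularities of $Y_G$ are $21$ ordinary nodes. The nodes lie over the zero set $Z(dG)\subset\Pt$, and the class $h$ is then called a \emph{polarization of type $(\sharp)$}. Shimada proved that every supersingular $K3$ surface over $k$ has such a polarization \cite{S1}, and constructed the moduli space $\MM$ of the pairs $(X,h)$ \cite{S2}.

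Different points of $\MM$ can have the same underlying surface. In \cite{S3}, Shimada found such coincidences for $\sigma=2$ by means of Cremona transformations. Our main result is that Cremona transformations account for all coincidences, for every $\sigma$.

\begin{theorem}\label{thm:main}
Let $h$ and $h'$ be inseparable double planes on a $K3$ surface $X$. Then $g^*F_{h'}=F_h$ for some $g\in\Aut(X)$.
\end{theorem}

For $G\in\UU$, let $S_G$ be the blow-up of $\Pt$ at $Z(dG)$. Two finite subsets of $\Pt$ are called \emph{Cremona equivalent} if their blow-ups are isomorphic.

\begin{theorem}\label{thm:cremona}
For $G,G'\in\UU$, the $K3$ surfaces $X_G$ and $X_{G'}$ are isomorphic if and only if the rational surfaces $S_G$ and $S_{G'}$ are isomorphic.
\end{theorem}

We next turn to $\sigma=2$. By \cite{S3}, this locus of $\MM$ consists of three curves $\MM_A,\MM_B,\MM_C$ with coordinates $J_A,J_B,J_C$. The first is described, for $\lambda\in k\setminus\F_4$, by
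\begin{gather*}
GA[\lambda]=XYZ(X+Y+Z)\bigl(X^2+Y^2+(\lambda^2+\lambda)Z^2+XY+YZ+ZX\bigr),\\
J_A=\frac{(\lambda^2+\lambda+1)^3}{\lambda^2(\lambda+1)^2}.
\end{gather*}
Every surface with $\sigma=2$ has a polarization of type $A$ \cite[Theorem 1.13]{S3}. An \emph{isomorphism correspondence} is a curve in $\MM_T\times\MM_{T'}$ along which the two underlying surfaces are isomorphic. Part (2) below answers \cite[Question 1.14]{S3}.

\begin{theorem}\label{thm:two}
{\rm(1)} The surfaces $X_{GA[\lambda]}$ and $X_{GA[\lambda']}$ are isomorphic if and only if $\lambda$ and $\lambda'$ lie in the same orbit of $\PGL(2,\F_4)$.

{\rm(2)} The irreducible isomorphism correspondences are the diagonals, the curves of {\rm\cite[Table 1.1]{S3}}, and their transposes.
\end{theorem}

Rudakov and Shafarevich \cite{RS1} presented the surfaces with $\sigma=2$ as the minimal models $X_\mu$ of
\begin{equation}\label{eq:RS}
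y^2=x^3+\mu t^6x+t^5(t+1)^4\qquad(\mu\in k^\times).
\end{equation}
The introduction of \cite{S3} asks how $\mu$ is related to $J_A$, $J_B$ and $J_C$.

\begin{theorem}\label{thm:mu}
The surface $X_\mu$ underlies the point of $\MM_A$ given by $J_A^4=\mu^3$.
\end{theorem}

The relations with $J_B$ and $J_C$ then follow from \cite[Table 1.1]{S3}.

\medskip
The paper is organized as follows. In \S\ref{sec:weyl}, we study the Cremona action on the N\'eron--Severi lattice for $\sigma=10$. In \S\ref{sec:main}, we specialize this action and prove Theorems \ref{thm:main} and \ref{thm:cremona}. In \S\ref{sec:log}, we use logarithmic forms to attach an invariant to certain planes in the discriminant group. We compute it for the two families in \S\ref{sec:A} and \S\ref{sec:RS}, and deduce Theorems \ref{thm:two} and \ref{thm:mu}.

\medskip
Dolgachev and Kond\=o \cite{DK} first lifted Cremona transformations to these surfaces, for $\sigma=1$. The Cremona action of a Weyl group on point sets goes back to Coble; see \cite{DO}. Our invariant is modelled on the periods of Ogus \cite{O}. Vector fields on nodal $K3$ surfaces in characteristic $2$ have been used before, notably in \cite{EHS}. The Torelli theorem of \cite{RS2} is an essential input for Theorem \ref{thm:main}. It is not used for Theorems \ref{thm:two} and \ref{thm:mu}.

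Our results are confined to characteristic $2$. They do not settle the main open problem of the subject, the unirationality of supersingular $K3$ surfaces. After the work of Zou \cite{Z}, that problem remains open for $\sigma=10$ in odd characteristic.

\medskip
{\bf Notation and terminology.}
We write $N^\vee$ for the dual of a lattice $N$, and $R(X)$ for the group generated by the reflections of $\NS(X)$ in $(-2)$-classes. This group acts trivially on $\NS(X)^\vee/\NS(X)$, and the nef cone is a fundamental domain for its action on the positive cone.

\section{The Cremona action on the N\'eron--Severi lattice}\label{sec:weyl}

For $G\in\UU$, the map $X_G\to\Pt$ factors through a finite purely inseparable morphism $\pi:X_G\to S_G$ of degree $2$. The exceptional curves of $S_G$ pull back to the $21$ exceptional $(-2)$-curves. Both facts are seen by blowing up a node.

\begin{lemma}\label{lem:contract}
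Let $\beta:S_G\to\Pt$ be any morphism that is the blow-up of $21$ distinct points. Then $(\beta\pi)^*\OO(1)$ is a polarization of type $(\sharp)$, and its morphism is $\beta\pi$.
\end{lemma}

\begin{proof}
The line bundle is globally generated of degree $2$, so its space of sections has dimension $3$ and comes from $\Pt$. Since $\pi$ is a homeomorphism, $\beta\pi$ contracts exactly $21$ disjoint irreducible curves. They have negative self-intersection, so they are $(-2)$-curves.
\end{proof}

Let $e_0,\dots,e_{21}$ be orthogonal vectors with $e_0^2=2$ and $e_i^2=-2$ for $i>0$. We put
$$
\Lambda:=\Z e_0+\dots+\Z e_{21}+\Z\,\tfrac12(e_0+\dots+e_{21}).
$$
If $G\in\UU$ and $X_G$ has Artin invariant $10$, then the polarization and the $21$ exceptional curves identify $\NS(X_G)$ with $\Lambda$, and no three points of $Z(dG)$ are collinear. Such $G$ exist. See \cite[Theorem 2.4 and Proposition 2.9]{S3}.

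We identify $D:=\Lambda^\vee/\Lambda$ with the space of subsets $A\subset\{1,\dots,21\}$ of even size, by $A\mapsto\frac12\sum_{i\in A}e_i$. The discriminant form is $q(A)=|A|/2\bmod 2$. Its polar form $|A\cap B|\bmod 2$ is non-degenerate.

Let $\mathcal W\subset O(\Lambda)$ be generated by the permutations of $e_1,\dots,e_{21}$ and the reflection $s_0$ in $e_0-e_1-e_2-e_3$. It preserves the positive cone.

\begin{proposition}\label{prop:generic}
Suppose that $G\in\UU$ and that $X_G$ has Artin invariant $10$. For every $w\in\mathcal W$, the class $we_0$ is a polarization of type $(\sharp)$ with exceptional curves $we_1,\dots,we_{21}$, and $F_{we_0}=F_{e_0}$.
\end{proposition}

\begin{proof}
It suffices to pass from $w$ to $ws_0$. No three of the $21$ points belonging to $we_0$ are collinear. On their blow-up, take the strict transforms of the three lines joining the first three points, together with the last $18$ exceptional curves. These are $21$ disjoint $(-1)$-curves, and contracting them gives a plane. Their pull-backs are $ws_0e_1,\dots,ws_0e_{21}$. Lemma \ref{lem:contract} applies, and the two planes have the same function field.
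\end{proof}

\begin{lemma}\label{lem:onto}
The homomorphism $\mathcal W\to O(D,q)$ is surjective.
\end{lemma}

\begin{proof}
The group $O(D,q)$ is generated by the reflections
$$
T_B(A)=A+|A\cap B|\,B\qquad(q(B)=1);
$$
see \cite{Di}. The transpositions give the $T_B$ with $|B|=2$, and the conjugates of $s_0$ by permutations give those with $|B|=18$. So it is enough to show that $\mathcal W$ is transitive on the words of weights $2,6,10,14,18$.

If $B$ is the complement of a triple that meets $A$ in $j\in\{1,3\}$ points, then $|T_B(A)|=18-|A|+2j$. This links the weights in the order $2,18,6,14,10$.
\end{proof}

\begin{proposition}\label{prop:lattice}
Let $\iota,\iota':\Lambda\to N$ be embeddings of finite index into an even lattice, and let $\varphi$ be an isometry of $N^\vee/N$. Then there exist $w\in\mathcal W$ and $\gamma\in O(N)$ such that $\gamma\iota'=\iota w$ and $\gamma$ induces $\varphi$.
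\end{proposition}

\begin{proof}
The embeddings give totally singular subspaces $C,C'\subset D$ of equal dimension, and identify both $C^\perp/C$ and $C'^\perp/C'$ with $N^\vee/N$. Lift $\varphi$ to a linear bijection $C'^\perp\to C^\perp$ carrying $C'$ to $C$. This bijection preserves $q$, so by Witt's theorem it extends to an isometry of $D$. By Lemma \ref{lem:onto}, the extension comes from some $w\in\mathcal W$. Then $\gamma:=\iota w\iota'^{-1}$ preserves $N$ and induces $\varphi$.
\end{proof}

\section{Specialization of Cremona transformations}\label{sec:main}

We use the following three known results.
\begin{itemize}
\item[(R)] A flat proper family of surfaces with rational double points over $k[[\tau]]$ has a simultaneous minimal resolution, as an algebraic space, after a finite base change \cite{A}.
\item[(F)] Let $\XX$ be a smooth proper algebraic space over $k[[\tau]]$ with $K3$ fibers, and let $L$ be ample on the generic fiber. After finitely many flops in $(-2)$-curves of the special fiber, the specialization of $L$ is nef. Each flop is an isomorphism outside the curve, and composes the specialization map with the reflection in that curve \cite[\S4]{LM}, \cite{CLL}.
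\item[(T)] For a supersingular $K3$ surface $X$ over $k$, an isometry of $\NS(X)$ that preserves the nef cone and acts trivially on $\NS(X)^\vee/\NS(X)$ is induced by an automorphism. This is a special case of the Torelli theorem of \cite{RS2}.
\end{itemize}

Let $h$ be an inseparable double plane on $X=X_G$. Choose $G_1\in\UU$ with Artin invariant $10$, and consider the family
$$
W^2=G+\tau G_1 .
$$
The set $\UU$ is open, and the Artin invariant does not increase under specialization. Hence the geometric generic member of this pencil lies in $\UU$ and has Artin invariant $10$.

By (R), we obtain a smooth model $\XX$ with special fiber $X$ over the valuation ring of a finite extension $K$ of $k((\tau))$. We enlarge $K$ so that the $21$ points and all line bundles of the geometric generic fiber are defined over $K$. Specialization then gives an embedding
$$
\iota:\Lambda\to\NS(X),\qquad\iota(e_0)=h.
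$$

\begin{proposition}\label{prop:special}
Let $w\in\mathcal W$, and let $h''$ be an inseparable double plane in the $R(X)$-orbit of $\iota(we_0)$. Then $F_{h''}=F_h$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:generic}, the class $L:=we_0$ is nef on $\XX_K$, and the ratios of its sections lie in the subfield $K(\Pt)$ of $K(\XX_K)$.

Let $H$ be ample on $\XX_K$. The walls of $R(X)$ are locally finite in the positive cone. So for large $m$, every closed chamber containing $\iota(mL+H)$ contains $\iota(L)$. Applying (F) to $mL+H$, we get a model $\XX'$ on which $L$ specializes to the nef member of its $R(X)$-orbit, which is $h''$. The models $\XX$ and $\XX'$ agree at the generic point of the special fiber, and therefore define the same valuation $v$ of $K(\XX_K)$.

Since $H^1(X,h'')=0$, a basis of $H^0(X,h'')$ lifts to sections of $L$ on $\XX'$. Thus $F_{h''}$ is generated by residues of elements of $K(\Pt)$. The restriction of $v$ to $K(\Pt)$ is the valuation of the special fiber of the original plane, whose residue field is $F_h$. Hence $F_{h''}\subset F_h$. Both fields have index $2$ in $k(X)$, so they are equal.
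\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Construct $\iota$ and $\iota'$ from $h$ and $h'$ as above. Proposition \ref{prop:lattice} with $\varphi=\mathrm{id}$ gives $\gamma\iota'=\iota w$, where $\gamma$ acts trivially on the discriminant group and preserves the positive cone. Choose $\rho\in R(X)$ such that $\rho\gamma$ preserves the nef cone. By (T), we have $\rho\gamma=g^*$ for some $g\in\Aut(X)$. Then $g^*h'=\rho\,\iota(we_0)$, and Proposition \ref{prop:special} gives $g^*F_{h'}=F_{g^*h'}=F_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cremona}]
The morphism $\pi$ is finite and purely inseparable, and $S_G$ is normal. So $S_G$ is the topological space of $X_G$ with the sheaf of rings $\OO_{X_G}\cap F_h$. If $X_G\cong X_{G'}$, Theorem \ref{thm:main} therefore gives $S_G\cong S_{G'}$.

Conversely, suppose that $S_G\cong S_{G'}$. By Lemma \ref{lem:contract}, the surface $X_G$ has a polarization of type $(\sharp)$ whose set of $21$ points is $Z(dG')$. This set determines the double plane \cite[Proposition 1.3]{S3}. Hence $X_G\cong X_{G'}$.
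\end{proof}

\section{Logarithmic forms and anisotropic planes}\label{sec:log}

\subsection{The invariant of a plane}
Let $X$ have Artin invariant $2$. We put $N:=\NS(X)$ and
$$
V:=2N^\vee/2N\;\subset\;N/2N,\qquad q(v):=v^2/4\bmod 2 .
$$
Then $V\cong N^\vee/N$ is a non-degenerate quadratic space of dimension $4$ over $\F_2$. A plane $\Pi\subset V$ is \emph{anisotropic} if $q=1$ on its three non-zero vectors. There are at most ten such planes: the split space of dimension $4$ has two, and the non-split space has ten.

Let $c:N/2N\to H^1(X,\Omega^1_X)$ be the Chern class map.

\begin{definition}
Suppose that $c$ sends the non-zero vectors of an anisotropic plane $\Pi$ to $u_1\eta,u_2\eta,u_3\eta$, where $\eta\ne0$ and $u_i\in k^\times$. We put
$$
J(\Pi):=\frac{(u_1u_2+u_2u_3+u_3u_1)^3}{(u_1u_2u_3)^2}.
$$
\end{definition}

This number depends only on $X$ and $\Pi$. We will see that it is defined for every anisotropic plane.

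Let $E_1,\dots,E_n$ be disjoint smooth curves on $X$, and let $a_i\in k$. By the residue sequence, the relation
\begin{equation}\label{eq:relation}
\textstyle\sum a_i\,c(E_i)=0
\end{equation}
holds if and only if some global section of $\Omega^1_X(\log\sum E_i)$ has residues $a_i$. Taking cup products, we see that \eqref{eq:relation} implies
\begin{equation}\label{eq:parity}
\textstyle\sum a_i\,(E_i\cdot M)=0\ \text{ in } k\qquad\text{for all } M\in N.
\end{equation}

\subsection{Local calculations}\label{subsec:local}
On a surface $y^2=f(u,v)$ with isolated singularities, the dualizing sheaf is generated by $du\wedge dy/f_v=dv\wedge dy/f_u$. Contracting this form with the vector field $g\,\partial_y$ gives
$$
\beta_g=g\,du/f_v=g\,dv/f_u .
$$
If $g$ is regular, then $\beta_g$ is regular on the smooth locus.

(a) \emph{Nodes.} Let $P$ be a node over $u=v=0$. In the chart $v=uv_1$ of the resolution, we have $f_v=u\,(f_{uv}(P)+O(u))$, and the other chart is symmetric. So $\beta_g$ has at most a logarithmic pole along the exceptional curve, with residue
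$$
g(P)/f_{uv}(P).
$$
In particular, it is regular there if $g(P)=0$.

(b) \emph{Triple points.} Suppose that $f$ has multiplicity $3$ at the origin. The substitution $v=uv_1$, $y=uy_1$ gives $y_1^2=f/u^2$, and turns $\beta_g$ into $\beta_{g/u}$. The other chart is symmetric. The singular points over the origin satisfy $u=y_1=0$ and correspond to the roots of the tangent cone of $f$. Simple roots give nodes. If $g\in(y)+(u,v)^2$, then $g/u$ vanishes at all these singular points.

\section{The polarizations of type $A$}\label{sec:A}

Let $X=X_{GA[\lambda]}$. We put $a:=\lambda^2+\lambda+1$ and $b:=\lambda^2+\lambda$, so that $ab\neq0$ and $J_A=a^3/b^2$. The roots of
$$
P(x):=x^4+ax^2+bx
$$
form the group $\Gamma=\F_2+\F_2\lambda=\{0,r_1,r_2,r_3\}$. After adding $(XYZ)^2$ to $GA[\lambda]$, the equation on the chart $Z=1$ becomes
$$
W^2=xP(y)+yP(x)+bxy .
$$
Sixteen nodes lie over $\Gamma\times\Gamma$. At these nodes $W=\sqrt{bxy}$, and the mixed second derivative of the right-hand side is $b$. The other five nodes lie on $Z=W=0$.

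Let $\ell_i:\Gamma\to\F_2$ be the linear form with kernel $\{0,r_i\}$. Let $Q_i$ be the sum of the four exceptional curves over the points with $\ell_i(x)=\ell_i(y)=1$.

\begin{proposition}\label{prop:A}
The classes $Q_i+Q_j$ with $i\ne j$ are the non-zero vectors of an anisotropic plane $\Pi_0\subset V$, and $J(\Pi_0)^2=J_A$.
\end{proposition}

\begin{proof}
On the smooth locus $Y^\circ$ of the double plane, $\partial_W$ gives an exact sequence
$$
0\to\OO(3)\to T_{Y^\circ}\to\OO(-3)\to0 .
$$
Hence the $1$-forms on $Y^\circ$ are the $\beta_g$ with $g=H+\epsilon W$, where $H$ is a cubic form and $\epsilon\in k$. By \S\ref{subsec:local}(a), they are all logarithmic on $X$.

The residues at the five nodes on $Z=0$ vanish exactly when $Z$ divides $H$. So the relations \eqref{eq:relation} among the other sixteen curves, regarded as functions on $\Gamma\times\Gamma$, are spanned by
$$
1,\ x,\ x^2,\ y,\ y^2,\ xy,\ \sqrt{xy}.
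$$
Those that vanish on both axes are spanned by $xy$ and $\sqrt{xy}$. The functions $\ell_i(x)\ell_i(y)$ are linearly independent and vanish on both axes. Evaluating at the points $(r_i,r_j)$ gives
$$
xy=b\sum_{i}\frac{\ell_i(x)\ell_i(y)}{r_i}\qquad\text{on }\Gamma\times\Gamma .
$$
Put $u_i:=\sqrt{r_i}$. It follows that the linear relations among $c(Q_1),c(Q_2),c(Q_3)$ are spanned by the two independent relations
$$
\textstyle\sum c(Q_i)/u_i^2=0,\qquad\sum c(Q_i)/u_i=0 .
$$
Since $u_1+u_2+u_3=0$, we get $c(Q_i)=u_i^3\eta$ for some $\eta\ne0$.

The numbers $1/r_i$ are distinct and non-zero, and their sum is $a/b\ne0$. So they are independent over $\F_2$, and \eqref{eq:parity} shows that $Q_i\in2N^\vee$. For $i\ne j$ we have $(Q_i+Q_j)^2=-20$, so $\Pi_0$ is an anisotropic plane. Finally, for $\{i,j,l\}=\{1,2,3\}$,
$$
c(Q_i+Q_j)=(u_i^3+u_j^3)\,\eta=u_l\sqrt a\,\eta .
$$
Therefore $J(\Pi_0)=\sqrt{a^3/b^2}$.
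\end{proof}

\begin{proposition}\label{prop:all}
Let $X$ have Artin invariant $2$. Then $J(\Pi)$ is defined for every anisotropic plane $\Pi\subset V$. The values $J_A$ of the polarizations of type $A$ on $X$ are exactly the numbers $J(\Pi)^2$. In particular, there are at most ten of them.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:A}, it suffices to show that every $\Pi$ is the plane $\Pi_0$ of some polarization of type $A$.

Fix one such polarization $h$. By Witt's theorem and Proposition \ref{prop:lattice}, some $\gamma\in O(N)$ preserving the positive cone carries its plane to $\Pi$. Composing with an element of $R(X)$, we may assume that $\gamma$ preserves the nef cone. Then $\gamma$ preserves the classes of $(-2)$-curves and the dimensions of linear systems. Hence $\gamma h$ is of type $(\sharp)$. If we label its exceptional curves by means of $\gamma$, it has the same binary code as $h$, so it is of type $A$.

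By \cite[Claim 4.3 and Table 4.7]{S3}, a labelled configuration with this code is projectively equivalent to the standard one for some parameter $\lambda'$, up to interchanging two points on $Z=0$. Its sixteen affine points have coordinates in $\F_2+\F_2\lambda'$, with coefficients that depend only on the labels. So the divisors $Q_i$ for $\gamma h$ are the images under $\gamma$ of those for $h$, and the plane of $\gamma h$ is $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
(1) The function $J_A$ is the quotient map for $\PGL(2,\F_2)$. The Cremona transformation computed in \cite[\S8.2]{S3} replaces $\lambda$ by $1/(\lambda+\bar\omega)$, where $\bar\omega\in\F_4\setminus\F_2$. These substitutions generate $\PGL(2,\F_4)$, so parameters in one orbit give isomorphic surfaces.

The set $\F_{16}\setminus\F_4$ is a single orbit. Every other orbit in $k\setminus\F_4$ has $60$ elements, and so gives ten values of $J_A$. Two distinct orbits thus give more than ten values. By Proposition \ref{prop:all}, they cannot belong to the same surface.

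(2) Proposition \ref{prop:all} and the correspondences $D_{B,A,1}$ and $D_{C,A,1}$ of \cite{S3} show that each surface underlies only finitely many points of the three curves. So an irreducible isomorphism correspondence dominates both factors.

The curves $\Delta_A$, $D_{A,A,1}$ and $D_{A,A,2}$ are distinct and irreducible. By their equations, they are separable of degrees $1$, $3$ and $6$ over the first factor. Their union therefore has ten points in a general fiber. By Proposition \ref{prop:all}, there is no other irreducible isomorphism correspondence in $\MM_A\times\MM_A$.

Let $Z\subset\MM_T\times\MM_{T'}$ be any irreducible isomorphism correspondence. Each coordinate of a general point of $Z$ is joined to a general point of $\MM_A$ by a listed correspondence. By the previous paragraph, these two points of $\MM_A$ are joined by a listed correspondence too. So $Z$ is a component of a composite of listed correspondences. The list is closed under composition \cite[Table 8.5]{S3}, and hence contains $Z$.
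\end{proof}

\section{The family of Rudakov and Shafarevich}\label{sec:RS}

We write $\mu=\theta^8$ and put
$$
z:=t+1,\qquad x':=x+\theta^4t^3,\qquad\xi:=\theta^2tx'+t^2z^2 .
$$
Then \eqref{eq:RS} reads $y^2=x'^3+t\xi^2$. The Weierstrass model has three singular points, over $t=0,1,\infty$. We put
$$
g:=tzx'+\theta\,(t\xi+y).
$$

\begin{proposition}\label{prop:RS}
There are disjoint $(-2)$-curves $E_1,E_2,E_3$ on $X_\mu$ such that $\beta_g$ is a global section of $\Omega^1(\log(E_1+E_2+E_3))$. Its residues are the three roots of $T^3+\theta T+1$.
\end{proposition}

\begin{proof}
Along the zero section, $g$ has a pole of order $3$ and $\partial_y$ vanishes to order $4$. So $\beta_g$ is regular on the smooth part of the Weierstrass model over $t\ne\infty$. We treat the three special fibers by \S\ref{subsec:local}.

\emph{The fiber $t=0$.} Here $g\in(y,\,tx,\,t^3)$. The substitutions $x=tx_1$, $t=x_1t_2$ and $x_1=t_2x_3$ follow the multiple roots of the successive tangent cones. At each stage, the transform of $g$ lies in the ideal generated by the transform of $y$ and the two monomials below.
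$$
\begin{array}{c|c|c}
\text{coordinates}&\text{tangent cone}&\text{monomials}\\ \hline
x,\ t&x^3&tx,\ t^3\\
x_1,\ t&t^3&tx_1,\ t^2\\
x_1,\ t_2&x_1^2t_2&x_1t_2,\ x_1t_2^2\\
x_3,\ t_2&x_3t_2(x_3+t_2)&x_3t_2,\ x_3t_2^2
\end{array}
$$
All the monomials have degree at least $2$, and the last tangent cone is reduced. Hence $\beta_g$ is regular over $t=0$.

\emph{The fiber $t=1$.} We use the coordinates $\xi$, $z$ and $y':=y+\xi+\theta^{-3}tz^3$. This change multiplies the generator of the dualizing sheaf by a unit and leaves $\partial_y$ unchanged. Substituting $x'=(\xi+t^2z^2)/(\theta^2t)$, we find
\begin{align*}
y'^2&=z\xi^2+\theta^{-6}\bigl(t^{-3}\xi^3+t^{-1}z^2\xi^2+tz^4\xi+t^2z^7\bigr),\\
g&=\theta y'+(\theta+\theta^{-2})\,z\xi+\theta^{-2}tz^4 .
\end{align*}
The substitutions $\xi=z\xi_1$ and $\xi_1=z\xi_2$ give the following table.
$$
\begin{array}{c|c|c}
\text{coordinates}&\text{tangent cone}&\text{monomials}\\ \hline
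\xi,\ z&\xi^2(z+\theta^{-6}\xi)&z\xi,\ z^4\\
\xi_1,\ z&z\xi_1^2&z\xi_1,\ z^3\\
\xi_2,\ z&z(\xi_2^2+\theta^{-6}z\xi_2+\theta^{-6}z^2)&z\xi_2,\ z^2
\end{array}
$$
As before, $\beta_g$ is regular over $t=1$.

\emph{The fiber $t=\infty$.} With $s=1/t$, $\tilde x=s^4x$ and $\tilde y=s^6y$, the equation is
$$
\tilde y^2=\tilde x^3+\mu s^2\tilde x+s^3(1+s)^4 .
$$
We have $g\,\partial_y=s^6g\,\partial_{\tilde y}$. The function $s^6g$ is a polynomial in $s,\tilde x,\tilde y$, and
$$
s^6g\equiv A\tilde x+Bs\mod(\tilde y)+(s,\tilde x)^2,
$$
where $n:=\theta^3$, $A:=1+n$ and $B:=\theta(1+n+n^2)$.

One blow-up $\tilde x=su$ leaves three nodes, at the roots $v_1,v_2,v_3$ of $u^3+\mu u+1$. The mixed derivative at the $i$th node is $v_i^2+\mu=1/v_i$. So the only poles of $\beta_g$ are logarithmic poles along the three exceptional curves $E_i$ of these nodes, with residues
$$
a_i=Av_i^2+Bv_i .
$$
The sum of the $a_i$ is $0$, and the other elementary symmetric functions are
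\begin{align*}
A^2\mu^2+B^2\mu+AB&=\theta\bigl((n^7+n^5)+(n^7+n^5+n^3)+(n^3+1)\bigr)=\theta,\\
B^3+\mu A^2B+A^3&=n(1+n+n^2)^3+n^3(1+n)^2(1+n+n^2)+(1+n)^3=1 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
By Proposition \ref{prop:RS}, we have $\sum a_i\,c(E_i)=0$. The only $\F_2$-linear relation among the $a_i$ is $a_1+a_2+a_3=0$. By \eqref{eq:parity}, the three numbers $E_i\cdot M$ therefore have the same parity for every $M\in N$. Since $(E_i+E_j)^2=-4$ for $i\ne j$, the classes $E_i+E_j$ span an anisotropic plane $\Pi\subset V$.

By Proposition \ref{prop:all}, the map $c$ is non-zero on $\Pi$. The relation then gives
$$
c(E_2+E_3):c(E_1+E_3):c(E_1+E_2)=a_1:a_2:a_3 .
$$
Thus $J(\Pi)=\theta^3$. By Proposition \ref{prop:all} again, $X_\mu$ has a polarization of type $A$ with $J_A=\theta^6$, that is, with $J_A^4=\mu^3$.
\end{proof}

\end{document}
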